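\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pa}{\mathrm{par}}
\title{\bf Bi-Factor Approximation Algorithms for $k$-Facility Location\\ with Arbitrary Load Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A capacity is only one of many ways to restrict the clusters of a location problem. We study a general model in which each client has one of $q$ colors and each facility has its own arbitrary list of admissible color counts. Each entry of a list has an opening cost and a weight, and the total weight is limited by a budget, which may be the number $k$ of open facilities. No monotonicity or convexity is assumed.

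For one color, that is, for arbitrary constraints on cluster sizes, we give a deterministic polynomial-time constant-factor approximation algorithm that respects the budget and misses each prescribed load by a factor of at most $1\pm\eps$. It works for the $k$-Median objective, the $k$-Means objective, and every other fixed power of the distances. The same holds for any fixed number of colors if every color has a constant share in every admissible cluster. For unrestricted lists, we obtain a constant factor while exceeding each color count by at most $\eps$ times the nominal cluster size. For $\eps=1/q$, we show that this factor must be $\Omega(\log q)$ unless $\mathsf{P}=\mathsf{NP}$.

Our algorithm rounds a polynomial-size LP whose variables fix the loads in entire isolated regions. The rounding proceeds by decreasing client mass, so that the errors form a geometric series.
\end{abstract}

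\section{Introduction}

A metric location problem asks us to distribute a set $\C$ of $n$ clients over a set $\F$ of facilities so that the clients travel little with respect to a metric $d$. Usually not every cluster is acceptable. Capacities limit its size from above, and lower bounds limit it from below. If the clients belong to groups, then fairness rules or per-group capacities also limit its composition. Each of these restrictions has its own line of algorithms. In this paper, we treat them together.

In \textsc{Load-Constrained Location}, every client has a color in $\{1,\dots,q\}$. The \emph{load} of a facility is the vector $a=(a^1,\dots,a^q)$ that counts its clients by color, and $|a|$ denotes the $\ell_1$-norm. Every facility $i$ has a list $A_i\subseteq\{0,\dots,n\}^q$ of admissible loads. Every $a\in A_i$ has an opening cost $f_i(a)\ge0$ and a weight $w_i(a)$. A solution is an assignment $\tau\colon\C\to\F$ whose loads satisfy $a_i\in A_i$ and $\sum_i w_i(a_i)\le W$ for a given budget $W$. For a fixed integer $p\ge1$, its cost is
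\[\sum_{i\in\F} f_i(a_i)+\sum_{j\in\C} d(j,\tau(j))^p .\]
We assume that a solution exists and denote the minimum cost by $\opt$.

For $q=1$ and $A_i=\{0,\dots,u_i\}$, unit weights on the nonzero loads give hard-capacitated $k$-\textsc{Facility Location}. With general weights we get capacitated \textsc{Knapsack Median}, and with $p=2$ we get capacitated $k$-\textsc{Means}. Other lists express non-uniform lower and upper bounds or exact cluster sizes. With several colors, they express multi-dimensional capacities and fair representation, alone or combined.

Capacities are the best understood case. Byrka, Fleszar, Rybicki, and Spoerhase~\cite{BFRS} rounded the standard LP with capacity violation $2+\eps$ for uniform $k$-\textsc{Facility Location} and $3+\eps$ for non-uniform $k$-\textsc{Median}. They asked for an algorithm that handles non-uniform capacities and opening costs together. Building on the stronger relaxations of Li~\cite{Li15,Li16}, Byrka, Rybicki, and Uniyal~\cite{BRU} and Demirci and Li~\cite{DL} reduced the violation for $k$-\textsc{Median} to $1+\eps$. Dai and Li~\cite{DaiLi} recently simplified this result, and Cheng, Mo, and Ding~\cite{CMD} treated uniform capacitated $k$-\textsc{Means} with $(1+\eps)k$ centers. Grover et al.~\cite{GGKP} handled \textsc{Knapsack Median} with uniform capacities and violation $2+\eps$. Gupta, Grover, and Dabas~\cite{GGD} combined lower and upper bounds with a constant violation when one of the two is uniform.

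Much less is known for general constraints. The frameworks of Ding and Xu~\cite{DX} and of Goyal, Jaiswal, and Kumar~\cite{GJK} give constant factors, but in time exponential in $k$. In polynomial time, the general tool has been to embed the metric into a tree~\cite{FRT} and to run a dynamic program. This violates nothing but loses a logarithmic factor. Dai, Makarychev, and Vakilian~\cite{DMV} obtain an $O(\log k)$-approximation in this way for general fairness profiles with a fixed number of groups.

\paragraph*{Our results.}
We show that a slight violation of the loads suffices for a constant factor, whatever the constraints are. An \emph{$\eps$-solution} consists of nominal loads $a_i\in A_i$ with $\sum_i w_i(a_i)\le W$ and a fractional assignment $x$ of all clients in which facility $i$ receives between $(1-\eps)a_i^h$ and $(1+\eps)a_i^h$ clients of each color $h$. Its cost is $\sum_i f_i(a_i)+\sum_{i,j}x_{ij}d(i,j)^p$. A minimum-cost flow computation makes $x$ integral at no extra cost if the two bounds are rounded down and up, respectively.

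We call the lists \emph{$\beta$-balanced} if $a^h\ge\beta|a|$ for every admissible load $a$ and every color $h$. The zero load is always allowed by this condition, and for $q=1$ all lists are $1$-balanced.

\begin{theorem}\label{thm:main}
For fixed $q$, $p$ and $\beta,\eps\in(0,1]$, there is a deterministic polynomial-time algorithm that, given an instance with $\beta$-balanced lists, computes an $\eps$-solution of cost $O(\opt)$.
\end{theorem}

The proof occupies Sections~\ref{sec:tools} and~\ref{sec:alg}. In Section~\ref{sec:general}, we drop the balance condition. The upper bounds then hold relative to the size of each cluster, and the lower bounds hold in total.

\begin{theorem}\label{thm:general}
For fixed $q$, $p$ and $\eps\in(0,1]$, there is a deterministic polynomial-time algorithm that, given any instance, computes loads $a_i\in A_i$ with $\sum_i w_i(a_i)\le W$ and a fractional assignment, of total cost $O(\opt)$, whose actual loads $\ell_i$ satisfy
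\[\ell_i^h\le a_i^h+\eps|a_i|\quad\text{for all $i,h$,}\qquad\text{and}\qquad\sum_i|\ell_i-a_i|\le\eps n .\]
\end{theorem}

The ratio in this theorem cannot be an absolute constant.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, for every sufficiently large fixed $q$, it is $\mathsf{NP}$-hard to achieve the guarantees of Theorem~\ref{thm:general} with $p=1$, $\eps=1/q$, and cost at most $c\log q\cdot\opt$.
\end{theorem}

These are bi-factor results, and we do not remove the violation. Moreover, our ratios are exponential in $1/\eps$, so the ratio of~\cite{DL} remains better for plain capacitated $k$-\textsc{Median}. To our knowledge, no published polynomial-time algorithm achieves a constant factor for arbitrary size constraints with any constant violation.

\paragraph*{Techniques and their origin.}
The algorithms for capacities use that a facility with more room can replace one with less. Arbitrary lists allow no such exchange. We instead distinguish two kinds of decisions. A \emph{light} decision changes the load by little compared with the number of clients nearby. A \emph{neutral} decision fixes all loads in an isolated region so that they nearly match the clients of that region. We show that an optimal solution can be described by such decisions alone, and we round them by a discrepancy argument.

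Giving isolated regions their own configuration variables is an idea of Li~\cite{Li16} and of Demirci and Li~\cite{DL}. Our regions are nested and do not depend on an LP solution. They are built by a greedy choice of distant centers in the spirit of Charikar et al.~\cite{CGTS}. The rounding step is that of Beck and Fiala~\cite{BF}, in the form of Karp et al.~\cite{KLRTVV}.

\section{Cells and Blocks}\label{sec:tools}

In this section and the next, the lists are $\beta$-balanced, and $O(\cdot)$ hides constants depending on $q,p,\beta,\eps$. We fix
\[\delta=\frac{\eps}{4000},\qquad\theta=\frac{\beta\delta^2}{8q},\qquad H=q\Bigl\lceil\log_{1+\delta}\frac{2}{\theta\beta\delta^2}\Bigr\rceil,\qquad\gamma=\frac{\theta\delta}{4}\cdot1000^{-p(2H+2)} .\]

\paragraph{Preliminaries.}
If $\opt=0$, every group of co-located points can be solved separately by a knapsack dynamic program. Otherwise, by trying powers of two, we may assume that we know a value $G$ with $\opt\le G\le2\opt$. We round all opening costs down to multiples of $G/|\F|$, which changes the cost of any solution by at most $G$.

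Choose $\rho_0>0$ with $n\rho_0^p\le G$, and let $\rho_t=1000^t\rho_0$. Let $T$ be the least index such that $\gamma\rho_T^p>2G$ and $\rho_T$ is at least the diameter of $V=\F\cup\C$. We write $B(v,\rho)$ for the closed ball of radius $\rho$ around $v$, and $B_t(v)$ for $B(v,\rho_t)$.

For $X\subseteq V$, let $n_h(X)$ be the number of clients of color $h$ in $X$. The \emph{mass} of $X$ is $m(X)=\min_h n_h(X)$. Mass is monotone, and $m(X\cup Y)\ge m(X)+m(Y)$ for disjoint sets. Since a solution exists, $m(V)\ge1$. If $m(X)>0$, the \emph{class} of $X$ is $\lfloor\log_2m(X)\rfloor$.

\paragraph{Cells.}
We build nested partitions of $V$ whose parts we call \emph{cells}. Cells of different levels are regarded as distinct even if they are equal as sets.

\begin{lemma}\label{lem:cells}
We can compute partitions of $V$ of levels $t=0,\dots,T$, each refining the next, such that $V$ is the only cell of level $T$ and the following holds.
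\begin{enumerate}
\item Every cell of level $t$ has diameter at most $21\rho_t$.
\item For every $v\in V$, there is a point $v'$ with $d(v,v')\le10\rho_t$ and $m(B_t(v'))\ge m(B_t(v))$ such that $B(v',4\rho_t)$ lies in one cell of level $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan the points by non-increasing $m(B_t(v))$, and make a point a center if it is farther than $10\rho_t$ from all earlier centers. Give every cell of level $t-1$ (every single point, if $t=0$) to the center nearest to it. The lower cells have diameter at most $0.021\rho_t$, so the first claim follows. For the second, take a center $v'$ within distance $10\rho_t$ of $v$ that was scanned no later than $v$. A lower cell that meets $B(v',4\rho_t)$ is farther than $4\rho_t$ from every other center.
\end{proof}

\begin{definition}
At a point $v$ and a level $t$, a color $h$ is \emph{thin} if $n_h(B_{t+2}(v))\le(1+\delta)\,n_h(B_t(v))$, and \emph{rich} if $n_h(B_t(v))\ge m(B_t(v))/(\beta\delta)$. The point $v$ is \emph{slow} at level $t$ if $m(B_t(v))>0$ and every color is thin or rich. A cell $R$ of level $t$ is \emph{isolated} if it contains a point that is slow at level $t$. We fix one such point $c_R$ as its \emph{anchor}.
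\end{definition}

If $v$ is slow, a color with the fewest clients in $B_t(v)$ is not rich. Hence it is thin, and
\begin{equation}\label{eq:slow}
m(B_{t+2}(v))\le(1+\delta)\,m(B_t(v)).
\end{equation}

\begin{lemma}\label{lem:isolated}
Let $R$ be an isolated cell of level $t$. Then $B(c_R,2\rho_t)\subseteq R\subseteq B_{t+1}(c_R)$. If $t<T$, then the cell $R^+$ of level $t+1$ that contains $R$ also contains $B(c_R,2\rho_{t+1})$, and $R$ is the only isolated cell of level $t$ in $R^+$.
\end{lemma}
\begin{proof}
Let $t'\in\{t,t+1\}$, and take $v'$ from Lemma~\ref{lem:cells} for $c_R$ and level $t'$. If $B_{t'}(c_R)$ and $B_{t'}(v')$ were disjoint, then $m(B_{t'+1}(c_R))\ge2m(B_{t'}(c_R))$, contradicting~\eqref{eq:slow}. Thus $B(c_R,2\rho_{t'})\subseteq B(v',4\rho_{t'})$, which lies in one cell. The inclusion $R\subseteq B_{t+1}(c_R)$ follows from the diameter bound.

Suppose that $R^+$ contains two isolated cells of level $t$, with anchors $c,c'$ and $m(B_t(c'))\ge m(B_t(c))$. The two balls are disjoint and lie in $B_{t+2}(c)$, again contradicting~\eqref{eq:slow}.
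\end{proof}

\paragraph{Nodes and options.}
The \emph{nodes} are the isolated cells and the single facilities. They form a tree under inclusion with root $V$, and $\pa(R)$ denotes the parent of $R$. A facility has level $0$ and mass $0$, and it is its own anchor.

The \emph{reference vector} $r_R$ of an isolated cell has $r_R^h=0$ if $h$ is rich at the anchor and $r_R^h=n_h(R)$ otherwise. For a facility, $r_R=0$. A vector $s$ is \emph{neutral} for $R$ if
\[|s^h-r_R^h|\le2\delta\,n_h(R)\quad\text{for every color }h .\]
Let $R$ be an isolated cell of level $t$. Colors that are not rich are thin, and the scarcest color in $B_t(c_R)$ is among them. Therefore
\begin{equation}\label{eq:sizes}
m(R)\le|r_R|\le\frac{2q}{\beta\delta}\,m(R),\qquad\text{and}\qquad|s|\le\frac{2}{\beta}\,m(R)\ \text{ for every balanced neutral }s .
\end{equation}

A \emph{configuration} $\kappa$ of a node picks a load $\kappa(i)\in A_i$ for each facility $i$ in it. Let $s(\kappa)$, $f(\kappa)$, and $w(\kappa)$ be its total load, opening cost, and weight. For each total load in $\{0,\dots,n\}^q$ and each opening cost up to $G$, we keep only one configuration of minimum weight, if any exists. A knapsack dynamic program finds these in polynomial time.

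\begin{definition}
An \emph{option} $o$ consists of a node $R_o\ne V$, a configuration $\kappa_o$ of $R_o$, and a level $t_o\le T$ that is at least the level of $R_o$. Its \emph{size} is $\sigma_o=|s(\kappa_o)|+|r_{R_o}|$, and its \emph{charge} is $\chi_o=f(\kappa_o)+\sigma_o\rho_{t_o}^p$. Every option must be of one of two kinds.
\begin{itemize}
\item It is \emph{neutral} if $t_o$ is the level of $R_o$ and $s(\kappa_o)$ is neutral for $R_o$.
\item Otherwise it must be \emph{light}, meaning $0<\sigma_o\le\delta\cdot\min\{m(B_{t_o}(c_{R_o})),\,m(\pa(R_o))\}$.
\end{itemize}
\end{definition}

\paragraph{Blocks.}
Fix an optimal solution and view it as a set of edges between clients and facilities. An edge \emph{touches} a node if at least one of its ends lies in the node. Let $s(R)$ be the total load of the facilities in $R$. Let $\cost(R)$ be the sum of $\max\{d(i,j),\rho_0\}^p$ over the edges $ij$ touching $R$. Thus $\cost(V)\le2G$.

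\begin{lemma}\label{lem:neutral}
Let $R$ be an isolated cell of level $t$. If at most $\delta m(R)$ edges longer than $\rho_t$ touch $R$, then $s(R)$ is neutral for $R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:isolated}, an edge of length at most $\rho_t$ with exactly one end in $R$ has its client in $B_{t+2}(c_R)\setminus B_t(c_R)$. For a thin color $h$, there are at most $\delta n_h(R)$ such clients, so $|s^h(R)-n_h(R)|\le2\delta n_h(R)$. This settles the colors that are not rich. Applied to the scarcest color, it gives $|s(R)|\le2m(B_t(c_R))/\beta$. For a rich color $h$, this is at most $2\delta n_h(R)$.
\end{proof}

Call an isolated cell $R$ of level $t$ \emph{busy} if $\cost(R)\ge\gamma\,m(R)\rho_t^p$. The root is not busy. By Lemma~\ref{lem:neutral} and $\gamma\le\delta$, an isolated cell that is not busy has a neutral load. The \emph{blocks} are the maximal busy cells and the facilities that lie in no busy cell. They are disjoint and cover $\F$. The next lemma is the structural core of the algorithm.

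\begin{lemma}\label{lem:blocks}
Every block $R$ has an option with total load $s(R)$ whose opening cost and weight are at most those of the optimal solution in $R$. The charges of these options sum to at most $KG$ for a constant $K=O(1)$.
\end{lemma}
\begin{proof}
We take the kept configuration with the same total load and opening cost as the optimal solution. Write $s=s(R)$ and $\sigma=|s|+|r_R|$, and let $t_0$ be the level of $R$. We find a suitable level $t$ with $\sigma\rho_t^p=O(\cost(R))$. This suffices, since an edge touches at most two blocks.

If $s$ is neutral, take $t=t_0$. Then $\sigma=0$ for a facility, and $\sigma=O(m(R))$ for a busy cell by~\eqref{eq:sizes}. So assume that $s$ is not neutral; in particular, $\sigma\ge1$. Let $u\ge t_0$ be the least integer with $\cost(R)\le\theta\sigma\rho_u^p$. At most $\theta\sigma$ edges longer than $\rho_u$ touch $R$.

First, we show $u>t_0$. For a facility, this follows from $\cost(R)\ge\sigma\rho_0^p$. For a cell, $u=t_0$ would give $\beta|s|\le2m(R)+\theta\sigma$, by counting the edges of the scarcest color. With~\eqref{eq:sizes}, this yields $\sigma\le8q\,m(R)/(\beta\delta)$, that is, $\theta\sigma\le\delta m(R)$. Then $s$ would be neutral by Lemma~\ref{lem:neutral}.

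Second, we show $m(B_{u+1}(c_R))\ge\theta\sigma$. If $|s|\ge\sigma/2$, then the ball contains at least $\beta\sigma/2-\theta\sigma\ge\theta\sigma$ clients of every color. Otherwise $|r_R|\ge\sigma/2$, and $m(R)\ge\theta\sigma$ by~\eqref{eq:sizes}.

Now run through the levels $u+1,u+3,\dots$ and stop at the first level $t$ at which $m(B_t(c_R))\ge2\sigma/\delta$ or $c_R$ is slow. At each earlier level, some color is neither thin nor rich. Its number of clients in the current ball lies in $[\theta\sigma,\,2\sigma/(\beta\delta^2))$, and it grows by a factor of more than $1+\delta$ in the next step. This happens at most $H$ times in total, so $t\le u+1+2H$. The minimality of $u$ gives
\begin{equation}\label{eq:paid}
\cost(R)>\theta\sigma\rho_{u-1}^p\ge\frac{4\gamma}{\delta}\,\sigma\rho_t^p .
\end{equation}
In particular, $t<T$.

Suppose that $m(B_t(c_R))<2\sigma/\delta$. Then $c_R$ is slow, so the cell $Q\supseteq R$ of level $t$ is isolated, and $m(Q)\le4\sigma/\delta$ by~\eqref{eq:slow}. By~\eqref{eq:paid}, $Q$ is busy, which is impossible for a proper ancestor of a block. Hence $m(B_t(c_R))\ge2\sigma/\delta$.

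It remains to compare $\sigma$ with the mass of $P=\pa(R)$. Let $t_P$ be the level of $P$. If $t\le t_P$, then $2\sigma/\delta\le m(B_{t_P+1}(c_P))\le2m(P)$. If $t>t_P$, then~\eqref{eq:paid} and $\cost(R)\le\cost(P)<\gamma m(P)\rho_{t_P}^p$ give $\sigma<\delta m(P)$. Thus the option is light.
\end{proof}

\subsection{The Iterative Rounding Approach}

We use the following known statement~\cite{BF,KLRTVV} and include its short proof.

\begin{lemma}\label{lem:bf}
Consider a set of items, each with a probability distribution on its own outcomes. Every outcome has a real score and a vector of $\ell_1$-norm at most $2$. We can efficiently pick one outcome per item such that the total score is at most its expectation and every coordinate of the sum of the vectors is within $4$ of its expectation.
\end{lemma}
\begin{proof}
We modify the probabilities until they are integral. Suppose that $N>0$ of them are fractional. They belong to at most $N/2$ items. Call a coordinate \emph{protected} if the absolute values of its entries on the fractional outcomes sum to more than $4$. Fewer than $N/2$ coordinates are protected. Hence some nonzero change of the fractional probabilities preserves all item sums and all protected coordinates. We orient it so that the score does not increase and follow it until another probability becomes integral. Once a coordinate is unprotected, it changes by at most $4$.
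\end{proof}

\section{Algorithm for Balanced Lists}\label{sec:alg}

In this section, we prove Theorem~\ref{thm:main}. We first obtain a fractional choice of options in which, on every path, the nodes other than the leaf are used with total probability at most $1/2$. We then round it from the top of the tree to the bottom. Finally, we route the clients to the chosen loads.

\subsection{Obtaining a Fractional Choice of Options}

\paragraph{Rounds.}
Let $L=\lfloor\log_2n\rfloor+1$. For an isolated cell $R$, let $R^*$ be its lowest ancestor node of larger class. The \emph{round} $g(R)\in\{1,\dots,L\}$ is the class of $R^*$, or $L$ if $R^*$ does not exist.

We guess bounds $G_1,\dots,G_L$ such that the option given by Lemma~\ref{lem:blocks} to a cell of round $g$ has charge at most $G_g$. The bounds can be taken as multiples of $KG/L$ with sum at most $2KG$. So there are at most $2^{3L}=n^{O(1)}$ guesses, and we try them all. We delete the options of cells that exceed their bound and the options of facilities whose charge exceeds $KG$.

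\paragraph{The relaxation.}
The variable $z_o$ indicates that option $o$ is chosen. An isolated cell is \emph{idle} if no option is chosen at it or at an ancestor. For every isolated cell $R$ and every configuration $\kappa$ with neutral total load, a variable $y_{R\kappa}$ indicates that $R$ is idle and that $\kappa$ summarizes the options chosen in it. We write $\pi_R=\sum_\kappa y_{R\kappa}$ for cells and $\pi_R=0$ for facilities, and we require $\pi_V=1$. We write $o\prec R$ if $R_o$ is a proper descendant of $R$. All variables are nonnegative, and we set $\kappa_o(i)=0$ for $i\notin R_o$.
\begin{align}
\text{minimize}\quad&\textstyle\sum_o z_o\chi_o+\sum_{i,j}x_{ij}d(i,j)^p\notag\\
\text{subject to}\quad&\textstyle\pi_R+\sum_{o:R_o=R}z_o=\pi_{\pa(R)}&&\text{for each node }R\ne V;\tag{LP-1}\\
&\textstyle\sum_\kappa y_{R\kappa}s(\kappa)=\sum_{o\prec R}z_os(\kappa_o)&&\text{for each isolated cell }R;\tag{LP-2}\\
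&\textstyle\sum_\kappa y_{R\kappa}f(\kappa)\le\sum_{o\prec R}z_of(\kappa_o)&&\text{for each isolated cell }R;\tag{LP-3}\\
&\textstyle\sum_\kappa y_{R\kappa}w(\kappa)\le\sum_{o\prec R}z_ow(\kappa_o)&&\text{for each isolated cell }R;\tag{LP-4}\\
&\textstyle\sum_o z_ow(\kappa_o)\le W;\tag{LP-5}\\
&\textstyle\sum_i x_{ij}=1&&\text{for each client }j;\tag{LP-6}\\
&\textstyle\sum_{j\text{ of color }h}x_{ij}=\sum_o z_o\kappa_o(i)^h&&\text{for each }i\text{ and }h.\tag{LP-7}
\end{align}

\begin{lemma}\label{lem:lp}
For a correct guess, the LP has a solution of value $O(G)$.
\end{lemma}
\begin{proof}
Choose the options of Lemma~\ref{lem:blocks}. An idle cell is not busy, so its total load is neutral. We summarize it by the kept configuration with the same total load and opening cost as the options below it. The clients served in a block are redistributed within the block according to its option. This lengthens each edge by at most $21\rho_{t_o}$, which the charges pay for up to a constant factor.
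\end{proof}

\paragraph{Contraction.}
Take an optimal LP solution. We \emph{contract} every highest cell $R$ with $\pi_R<1/2$. That is, we delete its proper descendants together with their options, and we add the value $y_{R\kappa}$ to the neutral option of $R$ with configuration $\kappa$. We create this option if it was deleted, and we set $\pi_R=0$. The contracted cells and the remaining facilities are now called \emph{terminal}. All other remaining nodes are \emph{inner} and have $\pi_R\ge1/2$.

\begin{lemma}\label{lem:contract}
After contraction, we can update $x$ so that (LP-1), (LP-5)--(LP-7), and (LP-2) for the inner nodes hold, and the objective value is $O(G)$. Every option of a terminal node has charge $O(G)$.
\end{lemma}
\begin{proof}
By (LP-2)--(LP-4), contraction preserves the total load of each contracted cell and does not increase its opening cost or weight. For such a cell $R$, of level $t_R$, the original options at $R$ and its ancestors have total value $1-\pi_R>1/2$. The contracted cells inside $R_o$ have total mass at most $m(R_o)\le\sigma_o$. Hence, in terms of the original solution,
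\[\sum_{R\text{ contracted}}m(R)\rho_{t_R}^p\le2\sum_oz_o\sigma_o\rho_{t_o}^p=O(G).\]
By~\eqref{eq:sizes}, the new options at $R$ have size $O(m(R))$, and restoring (LP-7) moves $O(m(R))$ units of demand within $R$. Both claims follow, since $f(\kappa)\le G$.
\end{proof}

\subsection{Rounding the Options}

For an option $o$, let $\bar z_o=z_o/\pi_{\pa(R_o)}\le2z_o$. Along any path from the root, the values $z_o$ sum to at most $1$, so the values $\bar z_o$ sum to at most $2$.

Our rounding imitates the following random process. The root is idle, and the children of an idle node are \emph{reached}. A reached node chooses each of its options $o$ with probability $\bar z_o$ and becomes idle otherwise. A reached terminal node always chooses an option. So every facility $i$ receives exactly one load $a_i\in A_i$, with expectation $\bar a_i=\sum_oz_o\kappa_o(i)$.

For a run of the process, let $Y_o\in\{0,1\}$ indicate that $o$ is chosen. Let $\xi_o=Y_o-\bar z_o$ if $R_o$ is reached, and $\xi_o=0$ otherwise. Then
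\begin{equation}\label{eq:three}
\textstyle\sum|\xi_o|\le3\quad\text{over the options of the nodes on any path from the root.}
\end{equation}

\paragraph{The rounding error.}
We view $a$, $\bar a$, and $\kappa_o$ as vectors indexed by a point of $V$ and a color. For an inner node, let $\iota_R=\sum_{o\prec R}z_o\kappa_o/\pi_R$ be its expected load vector given that it is idle. For a terminal cell, let $\iota_R$ put one unit on each of its clients whose color is not rich. For a facility, let $\iota_R=0$. In all cases the total of $\iota_R$ is neutral for $R$; for inner nodes this is (LP-2).

Deciding a reached node $R$ changes the conditional expectation of $a$ from $\sum\bar z_o\kappa_o+(1-\sum\bar z_o)\iota_R$ to $\sum Y_o\kappa_o+(1-\sum Y_o)\iota_R$ on $R$, where the sums range over its options. For a terminal node, both coefficients of $\iota_R$ vanish. Summing over all nodes, we obtain
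\begin{equation}\label{eq:identity}
a=\bar a+\sum_o\xi_o(\kappa_o-\iota_{R_o}).
\end{equation}
Let $e_o=s(\kappa_o)-r_{R_o}$ if $o$ is light, and $e_o=0$ if $o$ is neutral. Thus $|e_o|\le\sigma_o$. In color $h$, the total of $\kappa_o-\iota_{R_o}$ differs from $e_o^h$ by at most $4\delta n_h(R_o)$. Spreading this difference evenly over the clients of color $h$ in $R_o$, we write
\begin{equation}\label{eq:split}
\kappa_o-\iota_{R_o}=\eta_o+\varphi_o .
\end{equation}
Here $\varphi_o$ puts at most $4\delta$ in absolute value on each client of $R_o$, and $\eta_o$ has total $e_o$. The vector $\eta_o$ is supported in $R_o$ and has norm $O(\sigma_o)$ by~\eqref{eq:sizes}. It remains to control the sums of the errors $\xi_oe_o$.

\paragraph{Pools.}
A \emph{pool} is a cell of positive mass, isolated or not, that contains no lower cell of the same class. Nested pools have distinct classes. We write $Q'\sqsubseteq Q$ if $Q'$ equals $Q$ or is a lower cell contained in $Q$.

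For a light option $o$, apply Lemma~\ref{lem:cells} to $c_{R_o}$ and $t_o$. Let $X_o$ be the cell of level $t_o$ containing the resulting point, and let $Q_o\sqsubseteq X_o$ be a pool of the same class. Then
\begin{equation}\label{eq:pool}
X_o\subseteq B(c_{R_o},31\rho_{t_o})\qquad\text{and}\qquad\sigma_o/\delta\le m(B_{t_o}(c_{R_o}))\le m(X_o)<2m(Q_o).
\end{equation}
The \emph{error} of a pool $Q$ is the vector $D_Q=\sum\xi_oe_o$, summed over the light options with $Q_o\sqsubseteq Q$.

Rounds that are small compared with the class of $Q$ will contribute geometrically decreasing errors. The next lemma shows that almost no large round contributes at all.

\begin{lemma}\label{lem:rounds}
For every pool $Q$, at most three rounds $g$ with $2^g\ge8m(Q)$ contain a cell with a light option $o$ such that $Q_o\sqsubseteq Q$.
\end{lemma}
\begin{proof}
Apart from round $L$, such an option has a cell $R_o^*$ of mass at least $8m(Q)$. We show that at most two cells $R_o^*$ occur. By~\eqref{eq:pool} and~\eqref{eq:slow}, each of these options has $m(X_o)<2m(Q)$ and $m(R_o)<4m(Q)$.

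Choose $o$ such that $P=R_o^*$ has the least level $t$. If $t=T$, only the root occurs. Otherwise, note that $t_o\le t$, since else $B_{t_o}(c_{R_o})\supseteq P$ would contradict~\eqref{eq:pool}. Hence $Q_o\subseteq B(c_P,52\rho_t)$, and this ball lies in $P^+$ by Lemma~\ref{lem:isolated}. The cell $Q$ meets $P^+$ and has smaller mass. So its level is at most $t$, and $Q\subseteq B(c_P,73\rho_t)$.

Let $o'$ be any of the options, and let $R=R_{o'}$. The cell $X_{o'}$ also meets $P^+$ and has smaller mass, so $t_{o'}\le t$. Therefore $d(c_R,c_P)\le104\rho_t$, and $R\subseteq P^+$. If $R^*$ has level $t$, then $R^*=P$ by Lemma~\ref{lem:isolated}. Otherwise $R^*$ contains $P^+$. Every isolated cell containing $P^+$ has larger class than $R$, so $R^*$ is the lowest such cell of level above $t$.
\end{proof}

\begin{lemma}\label{lem:rounding}
We can efficiently find a run of the process with
\[\sum_iw_i(a_i)\le W,\qquad\sum_oY_o\chi_o=O(G),\qquad|D_Q^h|\le1680\,\delta\,m(Q)\ \text{ for all pools $Q$ and colors $h$.}\]
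\end{lemma}
\begin{proof}
Two disjoint nodes of the same class have a union of larger class. Hence the inner nodes split into \emph{chains}, which are maximal downward paths of nodes of one class. All nodes of a chain have the same round, and a chain hanging below it has a smaller round.

For $g=L,\dots,1$, we simultaneously decide all reached chains of round $g$, counting the chain of the root as reached. An outcome of a chain is one chosen option, with the nodes above it idle, or else that all its nodes are idle. In a last round, denoted by $g=\infty$, we decide all reached terminal nodes. In each round, we apply Lemma~\ref{lem:bf} to these items, with the outcome probabilities of the random process.

The score of an outcome is the change that it causes in the conditional expectation of the total weight. This change has mean zero. So the conditional expectation never increases, and (LP-5) gives the first claim.

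The vector of an outcome has one coordinate for the charge of the chosen option divided by $G_g$, where $G_\infty=O(G)$ is the bound from Lemma~\ref{lem:contract}. We omit it if $G_g=0$. For every pool $Q$ and color $h$, a further coordinate holds the contribution of the item to $D_Q^h$ divided by $30\delta\lambda_g(Q)$, where
\[\lambda_g(Q)=\min\bigl\{m(Q),\sqrt{2^gm(Q)}\bigr\}.\]
These contributions have mean zero.

We check the norm. A light option of round $g$ has $\sigma_o\le2\delta m(Q_o)$ by~\eqref{eq:pool}, and $\sigma_o\le\delta\,m(\pa(R_o))\le2\delta\cdot2^g$. Hence $|e_o|\le2\delta\lambda_g(Q_o)$. The $k$-th pool above $Q_o$ has mass more than $2^{k-1}m(Q_o)$, so
\[\sum_{Q\sqsupseteq Q_o}\frac{\lambda_g(Q_o)}{\lambda_g(Q)}\le1+\sum_{k\ge1}2^{-(k-1)/2}<5 .\]
By~\eqref{eq:three}, the pool coordinates of an outcome have norm at most $3\cdot2\delta\cdot5/(30\delta)=1$. The charge coordinate is at most $1$, so Lemma~\ref{lem:bf} applies.

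The charge chosen in round $g$ exceeds $\sum\bar z_o\chi_o$, summed over the options of that round, by at most $4G_g$. This gives the second claim. Round $g$ changes $D_Q^h$ by at most $120\delta\lambda_g(Q)$. The rounds with $2^g<8m(Q)$ have $\sum_g\lambda_g(Q)<10m(Q)$. By Lemma~\ref{lem:rounds}, at most four other rounds contribute, including the last one. This gives the third claim.
\end{proof}

\subsection{Routing and Analysis}

We now show that the loads $a_i$ admit a cheap assignment. The colors are treated separately. We fix a color $h$, ignore the clients of all other colors, and omit $h$ from the vectors. Let $\zeta=1680\delta$.

\begin{lemma}\label{lem:flow}
There is a flow on $V$ of cost $O(G)$, where a unit on an arc $uv$ costs $d(u,v)^p$, with the following properties.
\begin{enumerate}
\item Every client $j$ has net outflow $b_j\in[1-\eps/2,\,1+\eps/2]$ and total outflow at most $5$.
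\item Every facility $i$ has net inflow $a_i$. Its total outflow is at most four times the amount that it receives directly from clients.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the flow $x$, which brings $\bar a_i$ units directly from the clients to each facility $i$. We call the entries of the vectors $\xi_o\eta_o$ \emph{pieces}, and we split them freely. Matching a negative piece with a positive one means sending flow from the position of the former to that of the latter. The pieces of a neutral option sum to zero, and we match them with each other.

For the light options, we process the pools from the bottom up. We maintain that the unmatched pieces of the options with $Q_o\sqsubseteq Q$ have total absolute value at most $\zeta n_h(Q)$. At a pool $Q$, we first match the pieces of the options with $Q_o=Q$ with each other, until those that remain have the same sign. We then match these with unmatched pieces of the opposite sign from lower pools, as long as possible. If the pieces of $Q$ are used up, the invariant follows from the disjointness of the maximal lower pools. Otherwise all unmatched pieces have the same sign, and their total absolute value is $|D_Q|\le\zeta n_h(Q)$.

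At the end, we distribute each unmatched piece of an option $o$ over the clients in $Q_o$, giving each client at most $\zeta$ in absolute value. By the invariant, this can be done greedily from the bottom up. A positive piece receives flow from its clients, and a negative piece sends flow to them.

A piece of a light option $o$ lies within distance $52\rho_{t_o}$ of every point of $Q_o$, and matched pieces belong to nested pools. A piece of a neutral option travels within $R_o$. So the added flow costs
\[O\Bigl(\sum_o|\xi_o|\sigma_o\rho_{t_o}^p\Bigr)=O\Bigl(\sum_o(Y_o+2z_o)\chi_o\Bigr)=O(G).\]

By~\eqref{eq:identity} and~\eqref{eq:split}, facility $i$ has net inflow $a_i$. Client $j$ has net outflow $1+\sum_o\xi_o\varphi_o(j)$, up to an error of $\zeta$. By~\eqref{eq:three}, this is within $12\delta+\zeta\le\eps/2$ of $1$. Its total outflow is at most $1+3(1+4\delta)+\zeta\le5$.

The outflow of facility $i$ is the total of the negative pieces at $i$. The options with $\xi_o<0$ contribute at most $\sum_o\bar z_o\kappa_o(i)\le2\bar a_i$. Only one option containing $i$ is chosen, and it contributes at most $\iota_{R_o}(i)\le2\bar a_i$.
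\end{proof}

For $p=1$, the triangle inequality turns this flow into a direct assignment. For $p>1$, we also need that its paths have few arcs.

\begin{lemma}\label{lem:shortcut}
Given a flow as in Lemma~\ref{lem:flow}, there is a flow of cost $O(G)$ that goes directly from the clients to the facilities and has the same net values $b_j$ and $a_i$.
\end{lemma}
\begin{proof}
Split each facility into a sink, which receives $a_i$, and a transit node, which receives and forwards its outflow. We divide the incoming arcs so that at least a quarter of the inflow of the transit node comes from clients.

Start $a_i$ units at each sink and let them walk backwards at random. At a client $j$, a walk stops with probability $b_j$ divided by the total outflow of $j$, which is at least $1/10$. If it does not stop, or if it is not at a client, it takes an incoming arc with probability proportional to its flow. From any client or transit node, the walk stops after at most one more arc with probability at least $1/40$. Thus the number of remaining arcs has a geometric tail, whatever the past of the walk.

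In particular, the walk is absorbing, so its balance equations have a unique solution. The given flow satisfies them. Hence the expected amount traversing each arc equals its flow, and $b_j$ units stop at $j$.

Connect the two ends of each walk directly. If its arcs have lengths $d_1,\dots,d_N$, then H\"older's inequality and $\sum_k k^{-2}\le2$ give
\[\Bigl(\sum_kd_k\Bigr)^p\le2^{p-1}\sum_k(N-k+1)^{2p-2}\,d_k^p .\]
Given the first $k$ arcs, the factor $(N-k+1)^{2p-2}$ has expectation $O(1)$. So the cost grows by a constant factor only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a correct guess, the loads $a_i$ of Lemma~\ref{lem:rounding} respect the budget and have opening cost $O(G)$. For each color, take the flow of Lemma~\ref{lem:shortcut} and divide the flow leaving each client $j$ by $b_j$. Then every client is fully assigned, and the cost at most doubles. Facility $i$ receives between $a_i^h/(1+\eps/2)$ and $a_i^h/(1-\eps/2)$ clients of color $h$. This is an $\eps$-solution of cost $O(G)=O(\opt)$.

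The algorithm does not need to build this flow. For every guess with a feasible LP, it computes the loads and then the cheapest assignment within the permitted bounds, if there is one. It returns the best result. The numbers of levels, options, and guesses are polynomial in the input size.
\end{proof}

\section{Algorithm and Lower Bound for Arbitrary Lists}\label{sec:general}

Arbitrary lists become balanced if we add a small amount of every color at the position of every client.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N=\lceil6q/\eps\rceil$. Replace each client by $N+1$ co-located copies of its own color and one copy of every other color. Replace each admissible load $a$ by the vector with entries $Na^h+|a|$. Keep the weights, and multiply the opening costs by $N+q$. The new lists are $1/(N+q)$-balanced, and the new optimum is at most $(N+q)\opt$.

Compute a $(1/N)$-solution by Theorem~\ref{thm:main}. Assign each original client according to the average of its $N+1$ copies of the same color. The cost is $O(\opt)$, and
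\[\ell_i^h\le\frac{(1+1/N)(Na_i^h+|a_i|)}{N+1}=a_i^h+\frac{|a_i|}{N}.\]
The lower bounds in the new instance give $(1-1/N)\sum_i|a_i|\le n$, so $\sum_i|a_i|\le(1+2/N)n\le2n$. Hence the total excess of the actual loads over the nominal ones is at most $2qn/N$. The total deficit is larger than the total excess by $\sum_i|a_i|-n\le2n/N$. Together they are at most $6qn/N\le\eps n$.
\end{proof}

For the lower bound, we use a result of Feige~\cite{Feige}. Consider 3-CNF formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. For some $\alpha>0$, it is $\mathsf{NP}$-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates at least an $\alpha$-fraction of the clauses.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $r=\Theta(\log q)$ be the largest integer with $10\cdot5^{r+2}\le q$. Take the incidence graph of the formula and subdivide each edge once. The metric is the distance in this graph, truncated at $r+2$. A ball of radius $r+1$ has fewer than $5^{r+2}$ vertices. So we can greedily give each subdivision vertex $e$ one of $5^{r+2}$ labels such that distinct vertices with equal labels are farther than $r+1$ apart.

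At each $e$, place two clients $(e,0)$ and $(e,1)$. The color of $(e,b)$ is the pair formed by the label of $e$ and $b$. The variables and the clauses are the facilities. For each truth value $b$, a variable has the load that counts the clients $(e,b)$ on its five edges. For each satisfying assignment of its three variables, a clause has the load that counts the clients $(e,1-b_e)$ on its three edges, where $b_e$ is the value of the variable of $e$. There are no opening costs or weights. If the formula is satisfiable, then $\opt\le n$.

Now suppose that every assignment violates an $\alpha$-fraction of the clauses, and consider any nominal loads. The loads of the variables define a truth assignment. Each clause that it violates has an edge $e$ on which the two facilities disagree, so both count the same client $(e,b)$. No facility within distance $r$ of $e$ has a positive nominal load in the color of $(e,1-b)$. Each of them can therefore take at most $5\eps=5/q$ of this client, and together they can take at most half of it. Thus this client costs at least $r/2$. There are $n/6$ clauses, so the total cost is at least $\alpha rn/12$. An algorithm with ratio below $\alpha r/12$ would distinguish the two cases.
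\end{proof}

\section{Concluding Remarks and Open Questions}

With a violation of $1\pm\eps$, a constant approximation factor does not depend on any special property of capacities. It holds for every constraint on cluster sizes and every load-dependent opening cost, under an exact budget. This includes the setting with non-uniform capacities and opening costs asked for in~\cite{BFRS}.

Our ratio is exponential in $1/\eps$, while the lower bound is only logarithmic. We do not know whether $O(\log(q/\eps))$ is attainable for $p=1$. It also remains open whether the two-sided guarantee of Theorem~\ref{thm:main} holds for several colors without the balance condition.

The main question that we leave open is whether arbitrary constraints on cluster sizes admit a constant-factor approximation with no violation at all.

\begin{thebibliography}{99}
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.
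\bibitem{BFRS} J.~Byrka, K.~Fleszar, B.~Rybicki, and J.~Spoerhase. Bi-factor approximation algorithms for hard-capacitated $k$-facility location problems. arXiv:1312.6550; extended abstract in SODA 2015.
\bibitem{BRU} J.~Byrka, B.~Rybicki, and S.~Uniyal. An approximation algorithm for uniform capacitated $k$-median problem with $1+\epsilon$ capacity violation. IPCO 2016.
\bibitem{CGTS} M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. STOC 1999.
\bibitem{CMD} K.~Cheng, G.~Mo, and H.~Ding. Constant-factor approximation for capacitated clustering in low dimension with $(1+\eps)k$ centers. arXiv:2610.40625.
\bibitem{DaiLi} H.~Dai and S.~Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348.
\bibitem{DMV} Z.~Dai, Y.~Makarychev, and A.~Vakilian. Fair representation clustering with several protected classes. arXiv:2202.01391.
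\bibitem{DL} G.~Demirci and S.~Li. Constant approximation for capacitated $k$-median with $(1+\epsilon)$-capacity violation. ICALP 2016.
\bibitem{DX} H.~Ding and J.~Xu. A unified framework for clustering constrained data without locality property. SODA 2015.
\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. STOC 2003.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem{GJK} D.~Goyal, R.~Jaiswal, and A.~Kumar. FPT approximation for constrained metric $k$-median/means. arXiv:2007.11773.
\bibitem{GGKP} S.~Grover, N.~Gupta, S.~Khuller, and A.~Pancholi. Constant factor approximation algorithms for uniform hard capacitated facility location problems: natural LP is not too bad. arXiv:1606.08022.
\bibitem{GGD} N.~Gupta, S.~Grover, and R.~Dabas. Constant factor approximations for lower and upper bounded clusterings. arXiv:2203.14058.
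\bibitem{KLRTVV} R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani, and V.~V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica} 2, 1987.
\bibitem{Li15} S.~Li. On uniform capacitated $k$-median beyond the natural LP relaxation. SODA 2015.
\bibitem{Li16} S.~Li. Approximating capacitated $k$-median with $(1+\epsilon)k$ open facilities. SODA 2016.
\end{thebibliography}
\end{document}
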